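\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}_o}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\nb}{\bar\nabla}
\newcommand{\Lap}{\bar\Delta}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Sharp stability near the ball]{Sharp stability of the cone-volume measure and the $L_p$ surface area measure near the ball}
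\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a convex body whose cone-volume measure has nearly constant density is close to a ball in the Hausdorff distance, with the optimal linear rate. More generally, for every $p\in(-n-1,1)$ we obtain sharp stability estimates and uniqueness for the $L_p$ Minkowski problem on $\Sn$ with data near the spherical Lebesgue measure. No symmetry or regularity is assumed, and for $p\geq0$ closeness of the data in the weak topology is enough.
\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\bbR^{n+1}$, $n\geq1$, and let $\theta$ be the Lebesgue measure of $\Sn$. By the work of Firey, Gage, Andrews, and Brendle--Choi--Daskalopoulos, $B$ is the only smooth, strictly convex body whose support function $h$ equals its Gauss curvature $\cK$; see \cite{BCD17}. Hu and Ivaki made this quantitative. Put
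\[
dV=\frac h\cK\,d\theta,\qquad c(K)=\frac{\int Dh\,dV}{\int dV},\qquad \bar K=\frac{K-c(K)}{\fint h\,d\theta},
\]
where integrals are over $\Sn$ unless a domain is indicated.

\begin{theorem}[\cite{HI25}]
If $K$ is smooth and strictly convex with $h>0$, then the $L^2$-distance of $\bar K$ from $B$ is at most $\gamma(n)\big(\max\frac h\cK/\min\frac h\cK-1\big)^{1/2}$.
\end{theorem}

Translated balls show that the exponent cannot exceed one \cite{HI25}. We prove that the exponent one is attained, even for the Hausdorff distance $\de_H$.

\begin{thm}\label{thm:cone}
Let $K$ be a smooth, strictly convex body with $h>0$. Then
\[
\de_H(\bar K,B)\leq\gamma\left(\frac{\max\frac h\cK}{\min\frac h\cK}-1\right),
\]
where $\gamma$ depends only on $n$. The same is true if $c(K)$ is replaced by $0$.
\end{thm}

This is a special case of a result for general convex bodies. Let $\cC$ be the class of convex bodies that contain the origin, possibly on the boundary. For $K\in\cC$ with surface area measure $S_K$, and for $p<1$, the $L_p$ surface area measure is $dS_{p,K}=h_K^{1-p}dS_K$. Thus $\frac1{n+1}S_{0,K}$ is the cone-volume measure. For a finite Borel measure $\mu\geq0$ on $\Sn$, let
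\[
d_W(\mu,\theta)=\sup\Big\{\int\varphi\,d(\mu-\theta):\ \|\varphi\|_\infty+\operatorname{Lip}\varphi\leq1\Big\}.
\]
This distance metrizes weak convergence, and for equal total masses it is comparable to the Wasserstein distance. Define
\[
\epsilon_p(\mu)=\begin{cases}
d_W(\mu,\theta),&0\leq p<1,\\
\|f-1\|_{L^{1/(1+p)}},&-1<p<0,\\
\|f-1\|_{L^\infty},&-n-1<p\leq-1.
\end{cases}
\]
In the last two lines $d\mu=f\,d\theta$, and $\epsilon_p(\mu)=\infty$ if $\mu$ has no density.

\begin{thm}\label{thm:main}
Let $-n-1<p<1$. There are $\ve_0,C>0$, depending only on $n,p$, with the following property. If $K\in\cC$ and $\mu=S_{p,K}$ satisfies $\epsilon_p(\mu)\leq\ve_0$, then the origin is interior to $K$ and
\begin{align}
\|h_K-1\|_{H^1}&\leq C\|\mu-\theta\|_{H^{-1}},\label{eq:H1}\\
\de_H(K,B)&\leq C\,d_W(\mu,\theta)^{\frac2{n+1}}.\label{eq:W}
\end{align}
If in addition $d\mu=f\,d\theta$ and $\max\{1,\frac n2\}<q\leq\infty$, then
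\begin{equation}\label{eq:Lq}
\de_H(K,B)\leq C(n,p,q)\|f-1\|_{L^q}.
\end{equation}
\end{thm}

The exponents in all three estimates are optimal, and so is the range of $q$ for $n\geq2$. For $p<0$, the Lebesgue exponent in the definition of $\epsilon_p$ cannot be lowered. See Remarks \ref{rem:rate} and \ref{rem:hyp}. The theorem fails at $p=1$ because of translations, and at $p=-n-1$ because of ellipsoids. In the latter case this is the only obstruction.

\begin{thm}\label{thm:critical}
There are $\ve_0,C>0$, depending only on $n$, such that if $K\in\cC$, $dS_{-n-1,K}=f\,d\theta$ and $\|f-1\|_{L^\infty}\leq\ve_0$, then $\de_H(AK,B)\leq C\|f-1\|_{L^\infty}$ for some $A\in SL(n+1)$.
\end{thm}

Ivaki \cite{Iva22} proved stability estimates for $0\leq p<1$ among origin-symmetric bodies, for $-n-1\leq p<0$ in a neighborhood of the ball, and globally for $p=-2$ in the plane. Estimates in terms of weak distances were obtained in \cite{BD21} for $p=0$ under reflection symmetries, and in \cite{BMR26} for $p=1$. See \cite{JTX26} for sharp total variation estimates for the Euclidean Monge--Amp\`ere equation. Unlike the constant in \cite{HI25}, our constants come from compactness arguments and are not explicit.

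The proof has a global and a local step. In the global step we show that $K$ is close to $B$. For $p\geq-1$ we normalize $K$ by a linear map and rule out degenerate limits, as in \cite{BS24,BCLS25}. Where \cite{BS24} relies on a theorem of Saroglou, we use a reflection argument in the spirit of \cite{GN17,AGN16}. For $p<-1$ we use an inequality of Ivaki and Milman \cite{IM23}, which is also the starting point of \cite{HI25}. The local step rests on a spectral estimate that holds uniformly in a \emph{Hausdorff} neighborhood of $B$. The use of Reilly's formula for such estimates is due to Kolesnikov and Milman \cite{KM22}. See also \cite{CHLL20} for the origin-symmetric case, and \cite{HI26} for a related continuity theorem for polytopes.

The local step compares any two bodies near $B$, so it also gives uniqueness.

\begin{thm}\label{thm:unique}
Let $-n-1<p<1$. There is $\ve_0=\ve_0(n,p)>0$ such that for every finite Borel measure $\mu\geq0$ with $\epsilon_p(\mu)\leq\ve_0$ there is exactly one $K\in\cC$ with $S_{p,K}=\mu$.
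\end{thm}

In particular, the logarithmic Minkowski problem has a unique solution for every measure in a weak neighborhood of $\theta$, including discrete ones. Uniqueness was known for densities close to $1$ in $C^\alpha$: see \cite{CFL22,HI25} for $p=0$, \cite{BS24} for $0\leq p<1$, and \cite{BCLS25} for $-1<p<1$. The remaining range $-n-1<p\leq-1$ was posed as a problem by B\"or\"oczky, Chen, Liu and Saroglou \cite[Problem 1.4]{BCLS25}. Theorem \ref{thm:unique} answers it affirmatively.

\section{Background}

We write $\bar g,\nb,\Lap$ for the round metric, its connection and its Laplacian, and $|\cdot|$ for Lebesgue measure in the appropriate dimension. The $H^{-1}$-norm of a signed measure $\sigma$ is the supremum of $\int\varphi\,d\sigma$ over Lipschitz $\varphi$ with $\|\varphi\|_{H^1}\leq1$. Constants $c,C>0$ depend only on $n,p$ unless stated otherwise. Our general reference is \cite{Sch14}.

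The measure $S_K$ satisfies $\int x\,dS_K=0$, is not concentrated on a closed hemisphere, and depends weakly continuously on $K$. Hence for $p<1$ the measure $S_{p,K}$ is weakly continuous on $\cC$. It vanishes on $\{h_K=0\}$.

If $K=AL$ with $A$ invertible, then $h_K(x)=h_L(A^\top x)$. By the linear covariance of mixed volumes, $\int\varphi(A^\top x)\,dS_K=|\det A|\int\varphi\,dS_L$ for continuous, positively $1$-homogeneous $\varphi$. Therefore
\begin{equation}\label{eq:linear}
\int\psi\Big(\frac{A^\top x}{|A^\top x|}\Big)|A^\top x|^p\,dS_{p,K}(x)=|\det A|\int\psi\,dS_{p,L},\qquad\psi\in C(\Sn).
\end{equation}

For a function $v$ put $\tau[v]=\nb^2v+v\bar g$. We call $K$ \emph{smooth} if $h_K\in C^\infty(\Sn)$ and $\tau[h_K]>0$. In this case $dS_K=\det\tau[h_K]\,d\theta$. Averaging $h_K$ over rotations near the identity and adding a small constant gives smooth approximations of any convex body.

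We use the following two known results.
\begin{enumerate}
\item[(A)] A smooth $g>0$ with $\int xg\,d\theta=0$ is the density of $S_K$ for a smooth $K$ \cite{CY76}. A convex body with prescribed centroid depends continuously on its surface area measure \cite[Ch.~8]{Sch14}.
\item[(B)] If the origin is interior to $K$ and $S_{p,K}=\theta$, then $K$ is smooth by Caffarelli's regularity theory \cite{Caf90}. Moreover, $K=B$ if $-n-1<p<1$, and $K$ is an origin-centred ellipsoid if $p=-n-1$; see \cite{And03,BCD17,IM23}.
\end{enumerate}

\section{Compactness}

\begin{prop}\label{prop:compact}
Let $-n-1<p<1$ and $K_j\in\cC$. If $\epsilon_p(S_{p,K_j})\to0$, then $K_j\to B$.
\end{prop}

It suffices to find a subsequence converging to $B$, so we pass to subsequences freely. Write $\mu_j=S_{p,K_j}$, and $d\mu_j=f_jd\theta$ when $p<0$.

\begin{lemma}\label{lem:cone}
Let $D\neq\{0\}$ be a compact convex set with the origin on its relative boundary. Then the closed cone generated by $D$ contains a unit vector $e$ such that $\ip ye\geq0$ for all $y\in D$.
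\end{lemma}

\begin{proof}
Let $E$ be the span of $D$ and $N=\{x\in E:h_D(x)=0\}\neq\{0\}$. Fix $y_0$ in the relative interior of $D$, so that $\ip x{y_0}<0$ on $N\setminus\{0\}$. Let $x_0$ be the point of $\{x\in N:\ip x{y_0}=-1\}$ nearest to the origin. Then $\ip x{x_0}\geq0$ on $N$. Hence $e=-x_0/|x_0|$ lies in the polar cone of $N$ in $E$, which is the closed cone generated by $D$. Finally, $h_D(-e)=0$.
\end{proof}

For such an $e$, write $x_e=\ip xe$ and $x^*=x-2x_ee$. Then
\begin{equation}\label{eq:reflect}
h_D(x^*)\geq h_D(x)\quad\text{if }x_e<0,
\end{equation}
with strict inequality for $x$ near $-e$.

\begin{proof}[Proof of Proposition \ref{prop:compact} when $p\geq-1$]
By John's theorem, after rotating $K_j$ we may write $K_j=r_jA_jL_j$. Here $r_j>0$, the body $L_j\in\cC$ lies between two concentric balls of radii $1$ and $n+1$, and $A_j=\operatorname{diag}(1,t_j,\dots)$ has positive, non-increasing entries. We may assume $L_j\to L\in\cC$ and $A_j\to A$. Put $T_jx=A_jx/|A_jx|$ and $\kappa_j=r_j^{p-n-1}/\det A_j$. By \eqref{eq:linear},
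\begin{equation}\label{eq:push}
\int\psi\,dS_{p,L_j}=\kappa_j\int\psi(T_jx)|A_jx|^p\,d\mu_j.
\end{equation}
For $-1\leq p<0$, the exponent $q_p=1/(1+p)\in(1,\infty]$ is conjugate to $1/|p|$.

\smallskip
\emph{Case 1: $p\geq0$ or $\operatorname{rank}A\geq2$.} For continuous $\psi$, the integral on the right of \eqref{eq:push} converges to $\int\psi(Ax/|Ax|)|Ax|^pd\theta$. For $p\geq0$ this holds because the integrands are uniformly bounded and converge locally uniformly off the $\theta$-null set $\ker A$. For $p<0$ it follows from H\"older's inequality and dominated convergence, since $|A_jx|^p\leq C'(x_1^2+x_2^2)^{p/2}\in L^{1/|p|}$ with $C'$ independent of $j$. Taking $\psi=1$ shows that $\kappa_j\to\kappa\in(0,\infty)$. Hence
\begin{equation}\label{eq:limit}
\int\psi\,dS_{p,L}=\kappa\int\psi\Big(\frac{Ax}{|Ax|}\Big)|Ax|^p\,d\theta
\end{equation}
for continuous $\psi$, and therefore for all $S_{p,L}$-integrable Borel functions $\psi$.

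Let $E$ be the range of $A$ and $D=AL$, so that $h_D(x)=h_L(Ax)$. By \eqref{eq:limit}, $S_{p,L}$ is concentrated on $E$, and $h_D>0$ almost everywhere. Choose $\psi=\ip\cdot v\,h_L^{p-1}\mathbf 1_{\{h_L>0\}}$ and use $\int y\,dS_L=0$. This gives
\begin{equation}\label{eq:balance}
\kappa\int\ip x{Av}\,h_D^{p-1}d\theta=-\int_{\{h_L=0\}}\ip yv\,dS_L(y),\qquad v\in\bbR^{n+1},
\end{equation}
with absolutely convergent integrals. The right side is non-negative for $v\in L$. So the linear function $\Lambda(z)=\int\ip xz\,h_D^{p-1}d\theta$ on $E$ is non-negative on the closed cone generated by $D$.

If the origin were on the relative boundary of $D$, then Lemma \ref{lem:cone}, \eqref{eq:reflect} and $p<1$ would give $\Lambda(e)<0$. Thus the origin is in the relative interior of $D$, and $\Lambda\equiv0$. Taking $v$ interior to $L$ in \eqref{eq:balance}, we find $S_L(\{h_L=0\})=0$. Hence $S_L$ is concentrated on $E$, which forces $E=\bbR^{n+1}$. Consequently $r_j$ has a positive finite limit, and $K_j$ converges to a body $K$ with the origin in its interior and $S_{p,K}=\theta$. By (B), $K=B$.

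\smallskip
\emph{Case 2: $-1\leq p<0$ and $t_j\to0$.} We show that this cannot occur. Write $y=(y_1,y')$ and $\Sigma_\alpha=\{y\in\Sn:|y'|>\alpha\}$ for $0<\alpha<1$. If $T_jx\in\Sigma_\alpha$, then $|x_1|\leq t_j/\alpha$. Since $|A_jx|^2\geq x_1^2+t_j^2x_2^2$, the substitution $x_1=t_js$ gives, for large $j$,
\[
\int_{\{|x_1|\leq t_j/\alpha\}}\frac{d\theta}{|A_jx|}\leq C\int_{\mathbb S^{n-1}}\int_{-1/\alpha}^{1/\alpha}\frac{ds\,d\omega}{\sqrt{s^2+\omega_1^2}}<\infty.
\]
By \eqref{eq:push} and H\"older's inequality,
\[
S_{p,L_j}(\Sigma_\alpha)\leq C_\alpha\kappa_j\|f_j\|_{L^{q_p}(\{|x_1|\leq t_j/\alpha\})}.
\]
This is $o(\kappa_j)$ if $p>-1$, and $O(\kappa_j)$ if $p=-1$.

Next let $\Gamma_j^\pm=\{x\in\Sn:\pm x_1\geq\sqrt{t_j}\}$ and $m_j^\pm=S_{p,L_j}(T_j\Gamma_j^\pm)$. On $\Gamma_j^\pm$ we have $|A_jx|\leq2|x_1|$, and the sets $T_j\Gamma_j^\pm$ shrink to $\pm e_1$. By \eqref{eq:push}, $m_j^\pm\geq c\kappa_j$ if $p>-1$, and $m_j^\pm\geq c\kappa_j\log(1/t_j)$ if $p=-1$. In both cases,
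\begin{equation}\label{eq:lateral}
S_{p,L_j}(\Sigma_\alpha)=o(m_j^\pm)\quad\text{for each }\alpha.
\end{equation}

The total mass of $S_{L_j}$ is bounded. So there are $y_j^\pm\to\pm e_1$ with $h_{L_j}(y_j^\pm)^{1-p}\geq cm_j^\pm$. Choose $z_j^\pm\in L_j$ with $\ip{z_j^\pm}{y_j^\pm}=h_{L_j}(y_j^\pm)$. We may assume $z_j^\pm/|z_j^\pm|\to z^\pm$, and then $\pm\ip{z^\pm}{e_1}\geq0$. We have $\ip{z_j^\pm}y_+\leq h_{L_j}(y)$, $|z_j^\pm|^{1-p}\geq cm_j^\pm$ and $m_j^\pm\leq C$. Hence \eqref{eq:lateral} and weak convergence give
\[
\int_{\Sigma_\alpha}\ip{z^\pm}y_+^{1-p}dS_L=0=\int_{\Sigma_\alpha}h_L^{1-p}dS_L\quad\text{for each }\alpha.
\]
Therefore the convex cone
\[
N=\{z:\ip zy\leq0\text{ for all }y\in\supp S_L\setminus\{\pm e_1\}\}
\]
contains $L$, $z^+$ and $z^-$. Since $\supp S_L$ lies in no closed hemisphere, $N\cap e_1^\perp=\{0\}$. So $z^+$ and $z^-$ lie strictly on opposite sides of $e_1^\perp$. As $N$ has interior points, its interior then meets $e_1^\perp$. This contradicts $N\cap e_1^\perp=\{0\}$.
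\end{proof}

For $p<-1$ we first exclude the origin from the boundary.

\begin{lemma}\label{lem:interior}
Let $p\leq0$, $K\in\cC$ and $m\theta\leq S_{p,K}\leq M\theta$ with $m>0$. If $\frac mM>1-\frac1{(n+1)(n+2)}$, then the origin is interior to $K$.
\end{lemma}

\begin{proof}
Suppose not, and take $e$ from Lemma \ref{lem:cone} with $D=K$. Then $h=h_K>0$ on $\{x_e>0\}$. Let $\Omega$ be the projection of $K$ onto $e^\perp$, and let $\ell(\xi)$ be the length of the chord of $K$ over $\xi\in\Omega$. For almost every $\xi$, the lower endpoint $y$ of this chord has a unique normal $x$, and $x_e<0$. The map $\xi\mapsto x$ pushes $d\xi$ forward to $|x_e|\,dS_K$ on $\{x_e<0\}$. Put $s(\xi)=h(x)/|x_e|$. Since $\ip ye\geq0$,
\[
h(x^*)\geq\ip{y+\ell e}{x^*}\geq|x_e|(s+\ell).
\]
Using $1-p\geq1$, we obtain
\begin{align*}
|\Omega|=\int_{\{x_e>0\}}x_e\,dS_K&\leq M\int_{\{x_e<0\}}|x_e|\,h(x^*)^{p-1}d\theta\\
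&\leq\frac Mm\int_{\{x_e<0\}}\Big(\frac{h(x)}{h(x^*)}\Big)^{1-p}|x_e|\,dS_K\leq\frac Mm\int_\Omega\frac s{s+\ell}\,d\xi.
\end{align*}
Now $\int_\Omega s\leq(n+1)|K|$ and $\int_\Omega\ell=|K|$. By concavity, $|\Omega|\max\ell\leq(n+1)|K|$. By the Cauchy--Schwarz inequality,
\[
\int_\Omega\frac\ell{s+\ell}\geq\frac{(\int_\Omega\sqrt\ell)^2}{(n+2)|K|}\geq\frac{|K|}{(n+2)\max\ell}\geq\frac{|\Omega|}{(n+1)(n+2)}.
\]
Together these estimates contradict the assumption on $m/M$.
\end{proof}

\begin{lemma}[{\cite[Lem.~3.2]{IM23}}]\label{lem:IM}
If $K$ is smooth with $h>0$, and $dV=h\,dS_K$, then
\[
n\min_{z\in\bbR^{n+1}}\int|Dh-z|^2dV\leq\int h(\Lap h+nh)\,dV.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:compact} when $p<-1$]
By Lemma \ref{lem:interior}, $h_{K_j}>0$ for large $j$. Average the density $f_jh_{K_j}^{p-1}$ of $S_{K_j}$ over rotations near the identity and apply (A). Since $h_{K_j}$ is continuous and positive, this gives a smooth body within $1/j$ of $K_j$ for which $\|f-1\|_\infty\leq\|f_j-1\|_\infty+1/j$. So we may assume that $K_j$ is smooth.

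Drop the index $j$ and put
\[
d\omega=h^pd\theta,\quad a=\int h^2d\omega,\quad b=\int|\nb h|^2d\omega,\quad\beta=\frac{n+1+p}n\in(0,1).
\]
Integration by parts, with $Dh=\nb h+hx$ and $\Lap x=-nx$, gives
\[
\int h(\Lap h+nh)\,d\omega=n\big(a+(1-\beta)b\big),\qquad\int Dh\,d\omega=\beta\int\nb h\,d\omega.
\]
By the second identity, $\min_z\int|Dh-z|^2d\omega\geq a+(1-\beta^2)b$. Let $\Lambda=\max f/\min f$. Since $dV=f\,d\omega$ and $\Lap h+nh>0$, Lemma \ref{lem:IM} yields $a+(1-\beta^2)b\leq\Lambda(a+(1-\beta)b)$. That is,
\[
(1-\beta)(1+\beta-\Lambda)\,b\leq(\Lambda-1)\,a.
\]
Thus $b/a\to0$ as $j\to\infty$. Apply the Poincar\'e inequality to $h^{1+p/2}$, or to $\log h$ if $p=-2$. We find $\rho_j>0$ such that $h_{K_j}/\rho_j\to1$ almost everywhere along a subsequence. By convexity, the convergence is uniform. Finally, $\mu_j=\rho_j^{n+1-p}S_{p,K_j/\rho_j}$, and comparing total masses gives $\rho_j\to1$.
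\end{proof}

\section{Stability}

Let $L$ be smooth with $\de_H(L,B)\leq\eta^2$, where $\eta$ is small, and write $h=h_L$. From $h^2+|\nb h|^2\leq(1+\eta^2)^2$ we get $|\nb h|\leq2\eta$. Let $U$ be the cofactor tensor of $\tau[h]$. It is positive definite and divergence free. Define
\begin{align*}
Q_L(v,w)&=\int\big(U(\nb v,\nb w)-vw\tr U\big)d\theta=-\int v\,U^{ij}\tau[w]_{ij}\,d\theta,\\
\cE_L(v)&=\int\big(U(\nb v,\nb v)+v^2\tr U\big)d\theta,
\end{align*}
and $Q_L(v)=Q_L(v,v)$. We have no pointwise control of $U$. The next lemma replaces it.

\begin{lemma}\label{lem:parts}
For a Lipschitz function $\varphi$ and a smooth symmetric tensor $Z$,
\begin{equation}\label{eq:parts}
\int\varphi h\,U^{ij}Z_{ij}\,d\theta=\int\varphi\tr Z\,dS_L+\int U^{ik}\,\nb_jh\,\nb_k(\varphi Z_{ij})\,d\theta.
\end{equation}
If $\eta$ is small enough, then for smooth $v,w$ we have $\cE_L(w)\leq C\|w\|_{C^1}^2$ and
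\begin{gather}
c\int v^2dS_L\leq\cE_L(v)\leq2Q_L(v)+4n\int v^2dS_L,\label{eq:garding}\\
\Big|Q_L(v,w)+\int v(\Lap w+nw)\,dS_L\Big|\leq C\eta\|w\|_{C^3}\,\cE_L(v)^{1/2}.\label{eq:consistent}
\end{gather}
\end{lemma}

\begin{proof}
In an orthonormal frame, $U^{ik}\nb_k\nb_jh+hU^{ij}=\det\tau[h]\,\de_{ij}$. Multiply by $\varphi Z_{ij}$ and integrate by parts to obtain \eqref{eq:parts}. With $Z=\bar g$ and $\varphi=v^2$, the Cauchy--Schwarz inequality gives
\[
\Big|\int v^2\tr U\,d\theta-n\int v^2dS_L\Big|\leq C\eta\,\cE_L(v).
\]
Since $\cE_L(v)=Q_L(v)+2\int v^2\tr U\,d\theta$, this proves \eqref{eq:garding}. For $v=1$ it gives $\int\tr U\,d\theta\leq C$, and hence the bound on $\cE_L(w)$. Taking $Z=\tau[w]$ and $\varphi=v$ in \eqref{eq:parts} now gives \eqref{eq:consistent}.
\end{proof}

Let $Y=(Y_1,\dots,Y_N)$ be an orthonormal basis of the spherical harmonics of degree at most two, each $Y_a$ having a fixed degree.

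\begin{lemma}\label{lem:gap}
There are $\eta_0,\Lambda>0$, depending only on $n$, such that for all smooth $L$ with $\de_H(L,B)\leq\eta_0^2$ and all smooth $v$,
\[
Q_L(v)\geq(n+3)\int v^2dS_L-\Lambda\Big|\int vY\,dS_L\Big|^2.
\]
\end{lemma}

\begin{proof}
Otherwise there are smooth $L_j\to B$ and functions $v_j$ such that, with the obvious notation,
\[
\int v_j^2\,dS_j=1,\qquad Q_j(v_j)\leq n+3-j\Big|\int v_jY\,dS_j\Big|^2.
\]
By \eqref{eq:garding}, $\cE_j(v_j)\leq C$ and $Q_j(v_j)\geq-2n$. In particular, $\int v_jY\,dS_j\to0$.

We first show that $v_j$ has a strong limit. Let $\nu_j$ be the Gauss map of $L_j$, let $\phi_j=v_j\circ\nu_j$, and solve
\[
\Delta\Psi_j=a_j\ \text{ in }L_j,\qquad\partial_{\nu_j}\Psi_j=\phi_j\ \text{ on }\partial L_j,\qquad a_j=\frac1{|L_j|}\int v_j\,dS_j.
\]
Let $\nabla$ be the tangential gradient and $\mathrm{II}$ the second fundamental form of $\partial L_j$. Reilly's formula (see \cite{KM22}) gives
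\begin{align*}
\int_{L_j}\big(a_j^2-|D^2\Psi_j|^2\big)&=\int_{\partial L_j}\Big(\phi_j^2\tr\mathrm{II}-2\ip{\nabla\phi_j}{\nabla\Psi_j}+\mathrm{II}(\nabla\Psi_j,\nabla\Psi_j)\Big)\\
&\geq\int_{\partial L_j}\Big(\phi_j^2\tr\mathrm{II}-\mathrm{II}^{-1}(\nabla\phi_j,\nabla\phi_j)\Big)=-Q_j(v_j).
\end{align*}
Hence $\int_{L_j}|D^2\Psi_j|^2\leq C$. The vectors $\int_{L_j}D\Psi_j=\int_{\partial L_j}\phi_jy-a_j\int_{L_j}y$ are also bounded.

The radial maps $\Phi_j:B\to L_j$ are uniformly bi-Lipschitz. By the Poincar\'e inequality, $F_j=D\Psi_j\circ\Phi_j$ is therefore bounded in $H^1(B)$. Along a subsequence, the traces of $F_j$ converge in $L^2(\Sn)$. On $\Sn$, the maps $\nu_j\circ\Phi_j$ tend uniformly to the identity, and the Jacobians of $\Phi_j:\Sn\to\partial L_j$ tend uniformly to $1$. So $\phi_j\circ\Phi_j=\ip{F_j}{\nu_j\circ\Phi_j}$ converges in $L^2(\Sn)$ to some $v$, and
\[
\|v\|_{L^2}=1,\qquad\int v_jw\,dS_j\to\int vw\,d\theta\quad\text{for all }w\in C(\Sn).
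\]
In particular, $v$ is orthogonal to the harmonics of degree at most two.

Let $w$ be a partial sum of the harmonic expansion of $v$, and write
\[
Q_j(v_j)=Q_j(v_j-w)+2Q_j(v_j,w)-Q_j(w).
\]
By \eqref{eq:consistent}, both $Q_j(v_j,w)$ and $Q_j(w)$ tend to $Q_B(w)$. By \eqref{eq:garding}, $Q_j(v_j-w)\geq-2n\int(v_j-w)^2dS_j$. The eigenvalue of $-\Lap$ in degree three is $3n+6$, so
\[
n+3\geq Q_B(w)-2n\|v-w\|_{L^2}^2\geq(2n+6)\|w\|_{L^2}^2-2n\|v-w\|_{L^2}^2.
\]
Letting $w\to v$ gives a contradiction.
\end{proof}

\begin{prop}\label{prop:two}
Let $-n-1<p<1$. There is $\de_0>0$ with the following property. Let $K_0,K_1$ be convex bodies with $\de_H(K_i,B)<\de_0$, and put
\begin{gather*}
h_i=h_{K_i},\qquad u=h_1-h_0,\qquad\sigma=S_{p,K_1}-S_{p,K_0},\\
R=\Big|\int uh_1^{p-1}d\sigma\Big|+\Big|\int Yh_1^{p-1}d\sigma\Big|^2.
\end{gather*}
Then $\int u^2dS_{K_0}\leq CR$. If $K_0=B$, then $\|u\|_{H^1}^2\leq CR$. The same holds for $p=-n-1$, provided that $K_0=B$ and $h_1$ is orthogonal to the harmonics of degree two.
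\end{prop}

\begin{proof}
Under Hausdorff approximation, $R$ is continuous and the left sides are lower semicontinuous. The approximation of Section 2 preserves the orthogonality condition. So we may assume that $K_0,K_1$ are smooth.

Let $\eta^2=\de_0$ and $K_t=(1-t)K_0+tK_1$. Write $S_t,U_t,Q_t,\cE_t$ for the objects associated with $K_t$, and put
\[
\cE(v)=\int_0^1\cE_t(v)\,dt,\qquad\cE=\cE(u),\qquad Q=\int_0^1Q_t(u)\,dt,\qquad a=\int u^2dS_0.
\]
For Lipschitz $\varphi$,
\begin{equation}\label{eq:derivative}
\frac d{dt}\int\varphi\,dS_t=-Q_t(\varphi,u).
\end{equation}
Since $|u|+|\nb u|\leq C\eta$, we have $|Q_t(uw,u)|\leq C\eta\,\cE_t(u)^{1/2}\cE_t(w)^{1/2}$. Hence
\begin{equation}\label{eq:freeze}
\int uw\,dS_t=\int uw\,dS_0+O(\eta)\,\cE^{1/2}\cE(w)^{1/2},\qquad0\leq t\leq1.
\end{equation}
Together with \eqref{eq:garding}, this gives
\begin{equation}\label{eq:aE}
a\leq C\cE,\qquad\cE\leq2Q+4na+C\eta\,\cE.
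\end{equation}
By the definition of $\sigma$,
\begin{equation}\label{eq:difference}
dS_1-dS_0=h_1^{p-1}d\sigma+\big(p-1+O(\eta^2)\big)u\,dS_0.
\end{equation}
Integrating $u$ against \eqref{eq:difference} and using \eqref{eq:derivative} and $1-p\leq n+2$, we find
\begin{equation}\label{eq:upper}
Q\leq(n+2)a+R+C\eta\,\cE.
\end{equation}

Next, let $-\Lap Y_b=\lambda_bY_b$, so that $\lambda_b\in\{0,n,2n+2\}$. By \eqref{eq:derivative}, \eqref{eq:consistent} and \eqref{eq:freeze},
\[
\int Y_b\,d(S_1-S_0)=(n-\lambda_b)\int uY_b\,dS_0+O(\eta)\,\cE^{1/2}.
\]
Comparing with \eqref{eq:difference} gives
\[
(n+1-p-\lambda_b)\int uY_b\,dS_0=\int Y_bh_1^{p-1}d\sigma+O(\eta)\,\cE^{1/2}.
\]
The coefficient on the left vanishes only if $p=-n-1$ and $Y_b$ has degree two. In that case $\int uY_b\,dS_0=0$ by assumption. Using \eqref{eq:freeze} again, we get $|\int uY\,dS_t|^2\leq CR+C\eta\,\cE$ for all $t$. Now Lemma \ref{lem:gap}, applied to each $K_t$, yields
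\begin{equation}\label{eq:lower}
Q\geq(n+3)a-CR-C\eta\,\cE.
\end{equation}

By \eqref{eq:upper} and \eqref{eq:lower}, both $a$ and $Q$ are at most $CR+C\eta\,\cE$. For small $\eta$, \eqref{eq:aE} then gives $a\leq C\cE\leq CR$. If $K_0=B$, then $U_t\geq(1-t)^{n-1}\bar g$, so $\|u\|_{H^1}^2\leq n\cE$.
\end{proof}

From now on we take $K_0=B$ and $K_1=K$, and write
\[
h=h_K,\qquad u=h-1,\qquad\de=\|u\|_\infty=\de_H(K,B),\qquad\sigma=S_{p,K}-\theta.
\]

\begin{lemma}\label{lem:level}
If $\de$ is small enough, $k\geq0$ and $v=(\pm u-k)_+$, then
\[
\int|\nb v|^2d\theta\leq C\de\int v\,d\theta+C\Big|\int vh^{p-1}d\sigma\Big|.
\]
\end{lemma}

\begin{proof}
By approximation, we may assume that $K$ is smooth. Put
\[
I=\int_0^1\!\!\int U_t(\nb v,\nb v)\,d\theta\,dt,\qquad J=\int_0^1\!\!\int v\tr U_t\,d\theta\,dt.
\]
Since $U_t(\nb v,\nb u)=\pm U_t(\nb v,\nb v)$ almost everywhere, \eqref{eq:derivative} gives
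\[
\int v\,dS_t\leq\int v\,d\theta+I+\de J,\qquad I\leq\Big|\int v\,d(S_1-S_0)\Big|+\de J.
\]
Apply \eqref{eq:parts} to $K_t$ with $Z=\bar g$ and $\varphi=v$. This gives $(1-\de)J\leq n\sup_t\int v\,dS_t+I$. Hence $J\leq C(\int v\,d\theta+I)$ for small $\de$. The claim follows from \eqref{eq:difference} and $\int|\nb v|^2d\theta\leq nI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:compact}, we can make $\de$ as small as we wish by choosing $\ve_0$ small. This is the only property of $K$ used below. Put $H=\|u\|_{H^1}$.

\smallskip
\emph{Proof of \eqref{eq:H1}.} The function $h^{p-1}$ is uniformly bounded and uniformly Lipschitz. So Proposition \ref{prop:two} gives $H^2\leq CH\|\sigma\|_{H^{-1}}+C\|\sigma\|_{H^{-1}}^2$.

\smallskip
\emph{Proof of \eqref{eq:Lq}.} Here constants may depend on $q$. Put $F=\|f-1\|_{L^q}$. By \eqref{eq:H1} and the Sobolev embedding, $\|u\|_{L^2}\leq CF$. Choose the sign so that $\max(\pm u)=\de$, and let $\phi(k)=\theta(\{\pm u>k\})$. Then $\phi(\de/2)\leq4\|u\|_{L^2}^2/\de^2$. If this bound exceeds a small constant $c_0$, then $\de\leq CF$ and we are done. So assume $\phi(\de/2)\leq c_0$.

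Since $q>\max\{1,n/2\}$, there is $s\in(2,\infty)$ with $H^1\subset L^s$ and $\beta:=s-1-s/q>1$. For $k\geq\de/2$, the function $v=(\pm u-k)_+$ vanishes on at least half of the sphere. By the Sobolev inequality, Lemma \ref{lem:level} and H\"older's inequality,
\[
\|v\|_{L^s}^2\leq C(\de+F)\|v\|_{L^s}\,\phi(k)^{\beta/s}.
\]
Therefore
\[
\phi(l)\leq\Big(\frac{C(\de+F)}{l-k}\Big)^s\phi(k)^\beta,\qquad l>k\geq\de/2.
\]
By Stampacchia's iteration lemma \cite[Ch.~II, Lem.~B.1]{KS80}, $\phi$ vanishes at $\de/2+C(\de+F)c_0^{(\beta-1)/s}$. This number is thus at least $\de$. For $c_0$ small, we conclude that $\de\leq CF$.

\smallskip
\emph{Proof of \eqref{eq:W}.} Both sides are continuous in $K$, so we may assume that $K$ is smooth. Put $G=\|\nb u\|_\infty$ and $r=d_W(\mu,\theta)^{1/(n+1)}$. Since $\de$ is small, $r\leq1$. By Proposition \ref{prop:two} and $\de\leq C(G+H)$,
\[
H^2\leq Cr^{n+1}G+Cr^{2n+2}.
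\]
Convexity gives $\nb^2u\geq-2\bar g$. Start at a point where $|\nb u|=G$, and follow any unit speed geodesic making an angle at most $\pi/3$ with $\nb u$. The derivative of $u$ along it stays at least $G/4$ for a time $G/8$. Hence $G^{n+2}\leq CH^2$. It follows that
\begin{equation}\label{eq:GH}
G\leq Cr,\qquad H^2\leq Cr^{n+2}.
\end{equation}
If $r=0$, we are done. Otherwise, let $\omega$ be the cap of radius $r$ about a point where $|u|=\de$. On $\omega$, the function $u$ differs from its value at the centre by at most $Cr^2$.

If $n\geq3$, the Sobolev inequality gives
\[
(\de-Cr^2)_+\,r^{\frac{n-2}2}\leq C\|u\|_{L^{2n/(n-2)}}\leq Cr^{\frac{n+2}2},
\]
and so $\de\leq Cr^2$.

If $n\leq2$, take a smooth $\chi\geq0$ supported in $\omega$, with $\int\chi\,d\theta=1$ and $\chi+r|\nb\chi|\leq Cr^{-n}$. Since $n<n+1-p<2n+2$, the operator $P=\Lap+n+1-p$ is invertible. Its Green kernel and the gradient of that kernel are bounded by $C\dist^{1-n}$. Thus $w=P^{-1}\chi$ satisfies $\|w\|_{C^1}\leq Cr^{1-n}$. As $P$ commutes with infinitesimal rotations, also $\|w\|_{C^2}\leq Cr^{-n}$. Expanding $\det\tau[1+u]$, we have
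\[
Pu\,d\theta=h^{p-1}d\sigma+\big(O(u^2)-N(u)\big)d\theta,
\]
where $N(u)=0$ for $n=1$, and $N(u)=\det\tau[u]$ for $n=2$. In the second case, let $W$ be the cofactor tensor of $\tau[w]$. By the symmetry of mixed volumes,
\[
2\int wN(u)\,d\theta=\int u\,W^{ij}\tau[u]_{ij}\,d\theta=\int\big(u^2\tr W-W(\nb u,\nb u)\big)d\theta.
\]
In both cases, \eqref{eq:GH} now gives
\[
\de-Cr^2\leq\Big|\int u\chi\,d\theta\Big|=\Big|\int w\,Pu\,d\theta\Big|\leq Cr^{n+1}\|w\|_{C^1}+CH^2\|w\|_{C^2}\leq Cr^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Rescale $K$ so that $\min h/\cK=1$, and put $\ve=\max h/\cK-1$. If $\ve$ is below a dimensional constant, then \eqref{eq:Lq} with $p=0$ and $q=\infty$ gives $\de_H(K,B)\leq C\ve$. By the divergence theorem, $c(K)$ is $\frac{n+2}{n+1}$ times the centroid of $K$. So $|c(K)|\leq C\ve$, and both claims follow.

For the remaining $\ve$, it suffices to bound the left side by a constant, as in \cite{HI25}. We have $c(K)\in K$, and every $L\in\cC$ satisfies $0\leq h_L\leq C\fint h_L\,d\theta$. Apply this to $K$ and to $K-c(K)$.
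\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Let $p=-n-1$. The Jacobian of $x\mapsto A^\top x/|A^\top x|$ is $|\det A|\,|A^\top x|^{-n-1}$. So by \eqref{eq:linear}, $\|f-1\|_\infty$ is invariant under $SL(n+1)$. Replace $K$ by an $SL(n+1)$-image of minimal mean width. Then $h$ is orthogonal to the harmonics of degree two \cite{GM00}.

Comparison with John's position gives $\diam K\leq C|K|^{1/(n+1)}$. With Jensen's inequality and $\int h\,dS_K=(n+1)|K|$, this implies
\[
c|K|^2\leq\int h^{n+2}dS_K=\int f\,d\theta\leq C|K|^2.
\]
Hence any sequence of such bodies with $\|f-1\|_\infty\to0$ has a subsequence converging to some $K_\infty\in\cC$. The limit has minimal mean width and satisfies $S_{p,K_\infty}=\theta$. By Lemma \ref{lem:interior} and (B), it is an origin-centred ellipsoid, and its volume is $|B|$ by \eqref{eq:linear}. By Urysohn's inequality, $K_\infty=B$.

Thus $\de$ is small when $\ve_0$ is small. Proposition \ref{prop:two} and Lemma \ref{lem:level} apply, and the proofs of \eqref{eq:H1} and \eqref{eq:Lq} go through unchanged.
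\end{proof}

\begin{rem}\label{rem:rate}
The rates are optimal. For $h=1+s\varphi$ with $\varphi$ smooth, we have $f=1+sP\varphi+O(s^2)$ as $s\to0$, where $P=\Lap+n+1-p$. So the exponent one in \eqref{eq:H1} and \eqref{eq:Lq} cannot be increased. Moreover, \eqref{eq:Lq} implies $\|\varphi\|_\infty\leq C\|P\varphi\|_{L^q}$, which is false for $1\leq q\leq n/2$.

For \eqref{eq:W}, fix a smooth cutoff $0\leq\zeta\leq1$ that equals $1$ near $0$ and is supported in $(-1,1)$. Let
\[
h=1+sr^2\zeta\big(\dist(\cdot,x_0)/r\big),
\]
with $s$ small and fixed, and $r\to0$. Then $|f-1|\leq Cs$, and $f-1$ is supported in a cap of radius $r$. By \eqref{eq:derivative} with $\varphi=1$ and \eqref{eq:difference}, $\int(f-1)\,d\theta=O(r^{n+2})$. Hence $d_W(\mu,\theta)\leq Cr^{n+1}$, whereas $\de_H(K,B)=sr^2$.
\end{rem}

\begin{rem}\label{rem:hyp}
Let $-n-1<p<0$ and $1\leq q<\infty$ with $q(1+p)<1$. We show that there are smooth, origin-symmetric bodies with $\|f-1\|_{L^q}\to0$ and $\diam K\to\infty$. The construction is in the spirit of \cite{JLW15}.

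By (A), for $s>0$ there is a smooth, origin-symmetric body $L$ with $dS_L=(x_1^2+s^2)^{(p-1)/2}d\theta$. For $0<t<1$, let $E_t$ be the ellipsoid with support function $\rho=(x_1^2+t^2|x'|^2)^{1/2}$. Its principal radii are $t^2/\rho^3$ and, with multiplicity $n-1$, $t^2/\rho$. Put
\[
K=\lambda(E_t+tL),\qquad\lambda^{n+1-p}t^n=1.
\]
Since $\rho\geq\max\{t,|x_1|\}$, the density of $S_{p,K}$ satisfies
\[
f=(\rho+th_L)^{1-p}\det\big(\tau[h_L]+t^{-1}\tau[\rho]\big)\leq C_s\rho^{1-p}(1+t\rho^{-3})\leq C_s\big(1+|x_1|^{-1-p}\big).
\]
The right side belongs to $L^q$. By dominated convergence, $f\to\big(x_1^2/(x_1^2+s^2)\big)^{(1-p)/2}$ in $L^q$ as $t\to0$, while $\diam K\geq2\lambda\to\infty$. The limit density tends to $1$ in $L^q$ as $s\to0$. A diagonal sequence has the required properties.
\end{rem}

\section{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Existence is known. A solution $K\in\cC$ exists in each of the following cases:
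\begin{itemize}
\item $0<p<1$, and $\mu$ is not concentrated on a closed hemisphere \cite{CLZ17};
\item $p=0$, and $\mu(E\cap\Sn)<\frac{\dim E}{n+1}\mu(\Sn)$ for every proper subspace $E\neq\{0\}$ \cite{CLZ19};
\item $-n-1<p<0$, and $d\mu=f\,d\theta$ with $0\neq f\in L^{(n+1)/(n+1+p)}$ \cite{BBCY19}.
\end{itemize}
The first two conditions hold in a weak neighborhood of $\theta$. The third holds when $\epsilon_p(\mu)$ is small, because $\frac{n+1}{n+1+p}\leq\frac1{1+p}$ for $-1<p<0$.

Suppose that $S_{p,K_0}=S_{p,K_1}=\mu$. If $\ve_0$ is small, Proposition \ref{prop:compact} gives $\de_H(K_i,B)<\de_0$. In particular, $\supp S_{K_0}=\supp\mu=\supp S_{K_1}$. Proposition \ref{prop:two} applies with $\sigma=0$ and shows that $h_{K_0}=h_{K_1}$ on this set. A convex body is the intersection of its supporting half-spaces whose normals lie in the support of its surface area measure. Hence $K_0=K_1$.
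\end{proof}

\begin{thebibliography}{BBCY19}

\bibitem[And03]{And03} B. Andrews, \emph{Classification of limiting shapes for isotropic curve flows}, J. Amer. Math. Soc. \textbf{16} (2003), 443--459.

\bibitem[AGN16]{AGN16} B. Andrews, P. Guan, L. Ni, \emph{Flow by powers of the Gauss curvature}, Adv. Math. \textbf{299} (2016), 174--201.

\bibitem[BBCY19]{BBCY19} G. Bianchi, K. J. B\"or\"oczky, A. Colesanti, D. Yang, \emph{The $L_p$-Minkowski problem for $-n<p<1$}, Adv. Math. \textbf{341} (2019), 493--535.

\bibitem[BCLS25]{BCLS25} K. J. B\"or\"oczky, S. Chen, W. Liu, C. Saroglou, \emph{Uniqueness in the near isotropic $L_p$ dual Minkowski problem}, arXiv:2505.01066.

\bibitem[BD21]{BD21} K. J. B\"or\"oczky, A. De, \emph{Stable solution of the logarithmic Minkowski problem in the case of hyperplane symmetries}, J. Differential Equations \textbf{298} (2021), 298--322.

\bibitem[BMR26]{BMR26} K. J. B\"or\"oczky, J. M. Machado, J. P. G. Ramos, \emph{Quantitative stability for Minkowski's problem}, arXiv:2603.17726.

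\bibitem[BS24]{BS24} K. J. B\"or\"oczky, C. Saroglou, \emph{Uniqueness when the $L_p$ curvature is close to be a constant for $p\in[0,1)$}, Calc. Var. Partial Differential Equations \textbf{63} (2024); arXiv:2308.03367.

\bibitem[BCD17]{BCD17} S. Brendle, K. Choi, P. Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. \textbf{219} (2017), 1--16.

\bibitem[Caf90]{Caf90} L. A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity}, and \emph{Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation}, Ann. of Math. \textbf{131} (1990), 129--134 and 135--150.

\bibitem[CFL22]{CFL22} S. Chen, Y. Feng, W. Liu, \emph{Uniqueness of solutions to the logarithmic Minkowski problem in $\bbR^3$}, Adv. Math. \textbf{411} (2022), 108782.

\bibitem[CHLL20]{CHLL20} S. Chen, Y. Huang, Q.-R. Li, J. Liu, \emph{The $L_p$-Brunn--Minkowski inequality for $p<1$}, Adv. Math. \textbf{368} (2020), 107166.

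\bibitem[CLZ17]{CLZ17} S. Chen, Q.-R. Li, G. Zhu, \emph{On the $L_p$ Monge--Amp\`ere equation}, J. Differential Equations \textbf{263} (2017), 4997--5011.

\bibitem[CLZ19]{CLZ19} S. Chen, Q.-R. Li, G. Zhu, \emph{The logarithmic Minkowski problem for non-symmetric measures}, Trans. Amer. Math. Soc. \textbf{371} (2019), 2623--2641.

\bibitem[CY76]{CY76} S.-Y. Cheng, S.-T. Yau, \emph{On the regularity of the solution of the $n$-dimensional Minkowski problem}, Comm. Pure Appl. Math. \textbf{29} (1976), 495--516.

\bibitem[GM00]{GM00} A. Giannopoulos, V. Milman, \emph{Extremal problems and isotropic positions of convex bodies}, Israel J. Math. \textbf{117} (2000), 29--60.

\bibitem[GN17]{GN17} P. Guan, L. Ni, \emph{Entropy and a convergence theorem for Gauss curvature flow in high dimension}, J. Eur. Math. Soc. \textbf{19} (2017), 3735--3761.

\bibitem[HI25]{HI25} Y. Hu, M. N. Ivaki, \emph{Stability of the cone-volume measure with near constant density}, Int. Math. Res. Not. (2025); arXiv:2408.06172.

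\bibitem[HI26]{HI26} Y. Hu, M. N. Ivaki, \emph{Continuity of the centro-affine spectral gap for polytopes}, arXiv:2611.39964.

\bibitem[Iva22]{Iva22} M. N. Ivaki, \emph{On the stability of the $L_p$-curvature}, J. Funct. Anal. \textbf{283} (2022), 109684.

\bibitem[IM23]{IM23} M. N. Ivaki, E. Milman, \emph{Uniqueness of solutions to a class of isotropic curvature problems}, Adv. Math. \textbf{435} (2023), 109350.

\bibitem[JLW15]{JLW15} H. Jian, J. Lu, X.-J. Wang, \emph{Nonuniqueness of solutions to the $L_p$-Minkowski problem}, Adv. Math. \textbf{281} (2015), 845--856.

\bibitem[JTX26]{JTX26} T. Jin, X. Tu, J. Xiong, \emph{Extremal Alexandrov estimates: singularities, obstacles, and stability}, arXiv:2602.06468.

\bibitem[KS80]{KS80} D. Kinderlehrer, G. Stampacchia, \emph{An introduction to variational inequalities and their applications}, Academic Press, 1980.

\bibitem[KM22]{KM22} A. V. Kolesnikov, E. Milman, \emph{Local $L^p$-Brunn--Minkowski inequalities for $p<1$}, Mem. Amer. Math. Soc. \textbf{277} (2022), no. 1360.

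\bibitem[Sch14]{Sch14} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\end{thebibliography}
\end{document}
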